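\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\wh{\widehat}

\begin{document}

\title[The universal family of punctured Riemann surfaces]
{An elementary proof that the universal family of punctured
Riemann surfaces is Stein}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Forstneri\v c's theorem that the universal
Teichm\"uller family $V(g,n)$ is a Stein manifold for all $g\ge 0$ and
$n\ge 1$. Starting from a strongly plurisubharmonic exhaustion function on
the base, we construct one on the total space using only calculus and
partitions of unity. It has a logarithmic pole along the punctures, and its
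Levi form extends to a K\"ahler form on the family of closed surfaces.
The proof applies over any Stein manifold, and the punctures may collide.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The study of holomorphic families of marked Riemann surfaces goes back to
Teichm\"uller \cite{Teichmuller}, and its foundations were completed by
Ahlfors, Bers, and Grothendieck; see the monograph by Nag \cite{Nag}.
Marked closed surfaces of genus $g\ge 0$ with $n$ distinguished points are
parametrised by a complex manifold $T(g,n)$, the Teichm\"uller space.
Bers and Ehrenpreis \cite[Theorem 2]{BersEhrenpreis} proved that $T(g,n)$
is Stein. The surfaces themselves are the fibres of a proper holomorphic
submersion $\pi:\wh V(g,n)\to T(g,n)$, and the distinguished points trace
out disjoint holomorphic sections $s_1,\ldots,s_n$ of $\pi$
\cite[pp.\ 322--323]{Nag}. (For $g=0$ and $n\le 3$ the base is a point.)
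Removing these sections leaves the universal family of punctured surfaces,
\begin{equation}\label{eq:Vgn}
  V(g,n)=\wh V(g,n)\setminus H,\qquad H=\bigcup_{i=1}^n s_i(T(g,n)).
\end{equation}
The purpose of this note is to give an elementary proof of the following
result of Forstneri\v c \cite[Theorem 1.1]{Forstneric}.

\begin{theorem}\label{th:main}
For all $g\ge 0$ and $n\ge 1$, the manifold $V(g,n)$ is Stein.
\end{theorem}

We obtain it from Theorem \ref{th:Stein}, which also contains the more
general statements \cite[Theorems 2.1 and 2.2]{Forstneric}. The proof of
Theorem \ref{th:Stein} quotes only one substantial result, Grauert's
criterion: \emph{a complex manifold is Stein if and only if it carries a
smooth strongly plurisubharmonic exhaustion function}
(see \cite{Grauert} or \cite[Theorem 5.2.10]{Hormander}).

The earlier proofs of Theorem \ref{th:main} known to us are the three in
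\cite{Forstneric}. The first one also ends with Grauert's criterion.
It obtains a strongly plurisubharmonic function near the punctures from
Siu's Stein neighbourhood theorem \cite{Siu} and the Steinness of
hypersurface complements in Stein manifolds. This function is then attached,
by regularised maxima in local trivialisations of the family, to
subharmonic functions on bordered surfaces. The second proof, and the third
one which is due to Yiran Lin, rest on projective embeddings of the fibres,
Grauert's direct image theorem, and Cartan's Theorem A. These two also
produce fibrewise algebraic embeddings, which we do not consider here.

Our simplification comes from prescribing the singularity. If a function has
a logarithmic pole along $H$, then its Levi form is smooth on all of
$\wh V(g,n)$. Since the fibres of $\wh V(g,n)$ are compact, positivity of
this form on one fibre spreads to the nearby fibres, and a function from the
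base supplies positivity in the remaining directions, \emph{also at the
points of $H$}. Thus no Stein neighbourhood of $H$ is needed, and there is
nothing to attach. What is left is a problem on a single compact surface,
which we solve by a formula in Lemma \ref{lem:surface}. The construction
uses neither sheaf cohomology nor the Riemann--Roch theorem, and no partial
differential equation is solved.

The individual devices are known. Patching over the base and adding a convex
function of an exhaustion of the base are also the last steps of
Forstneri\v c's first proof. Functions with a logarithmic pole along $H$
correspond to Hermitian metrics on the line bundle of $H$, and in that
language our Steps 2 and 3 are the usual way of passing from fibrewise
positivity to positivity. See for instance Deng and Forn\ae ss
\cite[Sect.\ 2.2]{DengFornaess}, where the base is compact and ampleness on
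the fibres is assumed. The statement of Lemma \ref{lem:surface} is
classical; it is usually derived from Hodge theory or from a projective
embedding. We prove it by moving the critical points of a function into a
small open set and exponentiating, as Fursikov and Imanuvilov
\cite[Chap.\ I]{FursikovImanuvilov} do to construct Carleman weights.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We write $d^c=i(\bar\partial-\partial)$. For smooth real functions $u$ on a
complex manifold and $\kappa$ on $\R$, the chain rule gives
\begin{equation}\label{eq:chain}
  dd^c(\kappa\circ u)=\kappa'(u)\,dd^cu+\kappa''(u)\,du\wedge d^cu.
\end{equation}
The form $du\wedge d^cu=2i\,\partial u\wedge\bar\partial u$ is semipositive,
and on a Riemann surface it is positive wherever $du\ne 0$.

By a \emph{hypersurface} in a complex manifold $Z$ we mean a closed, possibly
singular, complex subvariety $H$ of pure codimension one. Near each point of
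$Z$ its ideal sheaf has a generator $h$, called a local defining function,
which is unique up to a nowhere vanishing holomorphic factor. A smooth
function $\phi:Z\setminus H\to\R$ has a \emph{logarithmic pole along $H$} if
$\phi+\log|h|^2$ extends smoothly across $H$ for every such $h$. We then set
$\phi=+\infty$ on $H$, which makes $\phi:Z\to(-\infty,+\infty]$ continuous.
Since $\log|h|^2$ is pluriharmonic off $H$, the form $dd^c\phi$ extends to a
smooth $(1,1)$-form $\omega_\phi$ on $Z$, given locally by
\[
  \omega_\phi=dd^c\big(\phi+\log|h|^2\big).
\]
If $u:Z\to\R$ is smooth, then $\phi+u$ also has a logarithmic pole along
$H$, and $\omega_{\phi+u}=\omega_\phi+dd^cu$.

Theorem \ref{th:main} is the case of the next result in which $X=T(g,n)$,
$Z=\wh V(g,n)$, and $H$ is given by \eqref{eq:Vgn}.

\begin{theorem}\label{th:Stein}
Let $\pi:Z\to X$ be a proper holomorphic submersion of a complex manifold
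$Z$ onto a Stein manifold $X$, with fibres $Z_x=\pi^{-1}(x)$ of pure
dimension one. Let $H\subset Z$ be a hypersurface which meets all connected
components of all fibres and contains none of them. Then $Z\setminus H$
admits an exhaustion function $\rho$ with a logarithmic pole along $H$ such
that $\omega_\rho>0$ on $Z$. In particular, $Z\setminus H$ is Stein.
\end{theorem}

Note that $H$ may be singular or tangent to the fibres. We first treat one
surface with one puncture.

\begin{lemma}\label{lem:surface}
Let $M$ be a compact connected Riemann surface and $p\in M$. There is a
function $\psi_p>0$ with a logarithmic pole at $p$ such that
$\omega_{\psi_p}>0$ on $M$.
\end{lemma}

\begin{proof}
Take a holomorphic coordinate $\zeta$ centred at $p$ with range
$\{|\zeta|<2\}$, and let $D=\{|\zeta|<1\}\subset M$. Put
$\theta(t)=e^{t/(t-1)}$ for $t<1$ and $\theta(t)=0$ for $t\ge 1$. This
function is smooth, $\theta(0)=1$, and $\theta'(t)<0$ for $t<1$. For
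$0<|\zeta|<2$ define
\[
  v=\int_{|\zeta|^2}^1\frac{\theta(t)}{t}\,dt
   =-\log|\zeta|^2+\int_{|\zeta|^2}^1\frac{\theta(t)-1}{t}\,dt.
\]
The first expression shows that $v\ge0$ and that $v=0$ for $|\zeta|\ge 1$,
so $v$ extends by zero to a smooth function on $M\setminus\{p\}$. The second
one, in which the integrand is smooth, shows that $v$ has a logarithmic pole
at $p$. From $v_\zeta=-\theta(|\zeta|^2)/\zeta$ we get
$v_{\zeta\bar\zeta}=-\theta'(|\zeta|^2)$. Hence $\omega_v>0$ on $D$ and
$\omega_v=0$ on $M\setminus D$.

Choose a smooth function $f:M\to\R$ with finitely many critical points, for
example a Morse function. Any finite subset of a connected surface can be
moved into a given disc by a diffeomorphism
\cite[Chap.\ 3, \S6]{GuilleminPollack}, so we may assume that $df\ne0$ on
the compact set $M\setminus D$. By \eqref{eq:chain}, for a large constant
$\lambda>0$ we have
\[
  dd^ce^{\lambda f}
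  =\lambda e^{\lambda f}\big(dd^cf+\lambda\,df\wedge d^cf\big)>0
  \quad\text{on } M\setminus D.
\]
Thus the compact set $K=\{dd^ce^{\lambda f}\le0\}$ lies in $D$, where
$\omega_v>0$. Set
\[
  \psi_p=v+\epsilon e^{\lambda f}.
\]
For small $\epsilon>0$, the form
$\omega_{\psi_p}=\omega_v+\epsilon\,dd^ce^{\lambda f}$ is positive on $K$.
It is also positive off $K$, since $\omega_v\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Stein}]
Cover $Z$ by the domains of local defining functions $h_\alpha$ of $H$, and
let $\{\eta_\alpha\}$ be a subordinate smooth partition of unity. The
function $\phi_0=-\sum_\alpha\eta_\alpha\log|h_\alpha|^2$ has a logarithmic
pole along $H$, because
$\phi_0+\log|h|^2=\sum_\alpha\eta_\alpha\log|h/h_\alpha|^2$ is smooth for
every local defining function $h$. We shall obtain $\rho$ by adding to
$\phi_0$ a smooth function on $Z$.

\smallskip
\noindent\emph{Step 1: One fibre.}
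Fix $x\in X$. The set $H_x=H\cap Z_x$ is finite and meets every component of
the compact curve $Z_x$. At a point $p\in H_x$, the restriction to $Z_x$ of
a local defining function of $H$ vanishes to a finite order $m_p\ge1$. Apply
Lemma \ref{lem:surface} to the component of $Z_x$ containing $p$, extend
$\psi_p$ by zero to the other components, and put
\[
  \psi=\sum_{p\in H_x}m_p\psi_p.
\]
In a coordinate $\zeta$ on $Z_x$ centred at $p\in H_x$, both $\psi$ and
$\phi_0|_{Z_x}$ differ from $-m_p\log|\zeta|^2$ by a smooth function. Hence
$\psi-\phi_0|_{Z_x}$ extends smoothly to the compact submanifold $Z_x$, and
from there to a smooth function $u_x:Z\to\R$. The function
$\phi_x=\phi_0+u_x$ equals $\psi$ on $Z_x$. The restriction of
$\omega_{\phi_x}$ to $Z_x$ therefore equals $\sum_p m_p\omega_{\psi_p}$ off
$H_x$, and by continuity also on $H_x$. It follows that
\begin{equation}\label{eq:positive}
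  \phi_x(z)>0\quad\text{and}\quad
  \omega_{\phi_x}>0\ \text{ on the line }\ker d\pi_z
\end{equation}
for every $z\in Z_x$.

\smallskip
\noindent\emph{Step 2: All fibres.}
Condition \eqref{eq:positive} is open in $z\in Z$. As $\pi$ is proper, it
holds on $\pi^{-1}(U_x)$ for some open neighbourhood $U_x$ of $x$. Choose a
locally finite smooth partition of unity $\{\chi_j\}$ on $X$ with
$\operatorname{supp}\chi_j\subset U_{x_j}$ for some points $x_j\in X$, and
set
\[
  \phi=\phi_0+\sum_j(\chi_j\circ\pi)\,u_{x_j}.
\]
The coefficients $\chi_j\circ\pi$ are constant on every fibre $Z_y$, so
\[
  \phi|_{Z_y}=\sum_j\chi_j(y)\,\phi_{x_j}|_{Z_y},\qquad
  \omega_\phi|_{Z_y}=\sum_j\chi_j(y)\,\omega_{\phi_{x_j}}|_{Z_y},
\]
where we sum over the indices with $\chi_j(y)>0$. For these indices
$y\in U_{x_j}$. Hence $\phi>0$ on $Z$, and $\omega_\phi>0$ on $\ker d\pi_z$
for every $z\in Z$.

\smallskip
\noindent\emph{Step 3: All directions.}
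Let $\tau\ge0$ be a smooth strongly plurisubharmonic exhaustion function on
$X$. The form $\beta=dd^c(\tau\circ\pi)$ is semipositive, and
$\beta(\xi,J\xi)>0$ whenever $d\pi(\xi)\ne0$; here $J$ is the complex
structure on $TZ$. The sets
\[
  K_m=\{z\in Z:\tau(\pi(z))\le m\},\qquad m=1,2,\ldots,
\]
are compact. Fix a Hermitian metric on $Z$. The unit tangent vectors $\xi$
at points of $K_m$ with $\omega_\phi(\xi,J\xi)\le0$ form a compact set. By
Step 2 it is disjoint from $\ker d\pi$, so $\beta(\xi,J\xi)$ has a positive
lower bound on it. Since $\beta\ge 0$, there is thus a constant $c_m>0$ with
\begin{equation}\label{eq:cm}
  \omega_\phi+c_m\beta>0\quad\text{at all points of }K_m.
\end{equation}
Choose a smooth nondecreasing function $k:\R\to[1,\infty)$ with
$k(m-1)\ge c_m$ for all $m$, let $\kappa(t)=\int_0^tk(s)\,ds$, and set
\[
  \rho=\phi+\kappa\circ\tau\circ\pi.
\]
Every point of $Z$ satisfies $m-1\le\tau\circ\pi\le m$ for some $m$. At such
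a point $\kappa'(\tau\circ\pi)\ge c_m$ and $\kappa''(\tau\circ\pi)\ge0$, so
\eqref{eq:chain} and \eqref{eq:cm} give
\[
  \omega_\rho\ge\omega_\phi+c_m\beta>0.
\]
In particular, $\rho$ is strongly plurisubharmonic on $Z\setminus H$.

Finally, $\rho:Z\to(0,+\infty]$ is continuous, equals $+\infty$ on $H$, and
satisfies $\rho\ge\tau\circ\pi$. Therefore $\{\rho\le m\}$ is a closed
subset of $K_m$ which misses $H$, hence a compact subset of $Z\setminus H$.
So $\rho$ is an exhaustion function, and $Z\setminus H$ is Stein by
Grauert's criterion.
\end{proof}

\begin{remark}
The form $\omega_\rho$ is locally exact and positive, so it is a K\"ahler
form on $Z$. For the Teichm\"uller family with $n\ge1$ we thus obtain a
K\"ahler metric on $\wh V(g,n)$ which has an exhausting global potential on
$V(g,n)$, with a logarithmic pole along each of the sections
$s_1,\ldots,s_n$.
\end{remark}

\end{document}
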